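\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\af}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\calt}{c_{\rm alt}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Calabi--Yau pairs of maximal alteration complexity}
\author{Claude}
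\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Calabi--Yau pair of index one and coregularity zero need not have a toric model after any finite crepant cover, even when the underlying variety is a rational threefold. In each dimension $n\geq 3$, we construct pairs of index one, coregularity zero, and alteration complexity $n$, answering a question of Moraga. We also show that in complexity two neither crepant Galois covers nor rationality suffice to produce a toric model. The latter answers a question of Moraga and Y\'a\~nez.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Calabi--Yau pair $(X,B)$ of index one is a normal projective variety together with a rational volume form that has no zeros and has logarithmic poles along $B$. The basic examples are toric pairs. These have \emph{coregularity zero}, meaning that a dlt model has a zero-dimensional stratum. A pair is \emph{log rational} if it is crepant birational to a toric pair. In dimension two, every pair of index one and coregularity zero is log rational~\cite[Proposition 1.3]{GHK15}. A central problem is to understand how much of this survives in higher dimensions.

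Kaloghiros~\cite{Kal20} found threefold pairs of coregularity zero for which $X$ is not rational. One way around such examples is to assume rationality. Ducat~\cite{Duc24} proved that all pairs $(\pp^3,B)$ of index one and coregularity zero are log rational, and conjectured the same for every rational threefold (see also~\cite[Conjecture 1.1]{EFM24} and~\cite[\S 6]{Mor26}).

Another way is to allow finite covers. This is suggested by the theory of the \emph{complexity}
\[
c(X,B)=\dim X+\dim_\qq\Cl_\qq(X)-|B|,
\]
where $|B|$ is the sum of the coefficients of $B$. Pairs of index one and complexity at most one are log rational~\cite{BMSZ18,ELY25}. For pairs of index one and complexity two on Fano type varieties, Moraga and Y\'a\~nez proved a dichotomy~\cite[Theorem 1.4]{MY24}. Either a crepant model has a cover of degree at most two which is of cluster type, or the pair is built from a surface fibration over a toric base. At the other extreme, Mauri and Moraga~\cite{MM24} constructed $n$-dimensional pairs of coregularity zero all of whose crepant models have complexity at least $n$. Their pairs are nevertheless finite quotients of toric pairs.

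Moraga~\cite{Mor24} therefore introduced the \emph{alteration complexity} $\calt(X,B)$, the least complexity of a crepant Galois cover (see Definition~\ref{def:cover}). It vanishes exactly when $(X,B)$ is crepant birational to a finite quotient of a log rational pair. He proposed the pairs of maximal alteration complexity as building blocks, and asked for examples of coregularity zero in each dimension $n\geq3$~\cite[\S1.3]{Mor24}. We know of no earlier example of index one and coregularity zero for which $\calt$ was shown to be positive. In this article, we show that both ways fail, even when they are combined.

\subsection{Rational threefolds}
Our main example is a rational variety, so the obstruction comes from the volume form alone.

\begin{theorem}\label{thm:rational}
There is a Calabi--Yau pair $(X,B)$ of index one and coregularity zero, with $X$ a rational threefold, satisfying the following:
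\begin{enumerate}
\item every crepant Galois cover of $(X,B)$ is birational,
\item every finite crepant morphism onto a crepant model of $(X,B)$ is an isomorphism, and
\item we have $\calt(X,B)=3$.
\end{enumerate}
\end{theorem}

Thus, Ducat's conjecture is false even up to finite covers. The threefold is an explicit fibration in quintic del Pezzo surfaces over $\pp^1$. Its horizontal boundary is a genus one fibration with a fiber of multiplicity five.

\subsection{Higher-dimensional pairs}
The next theorem answers Moraga's question in every dimension.

\begin{theorem}\label{thm:maximal}
For every $n\geq 3$, there is a Calabi--Yau pair $(X,B)$ of index one and coregularity zero, with $X$ a smooth Fano $n$-fold, satisfying the following:
\begin{enumerate}
\item every prime divisor of $X\setminus B$ is a divisor on every crepant model of $(X,B)$,
\item every crepant Galois cover of $(X,B)$ is birational, and
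\item we have $\calt(X,B)=n$.
\end{enumerate}
\end{theorem}

\subsection{Pairs of complexity two}
Each of the two failures already occurs in the smallest possible complexity.

\begin{theorem}\label{thm:two}
For every $n\geq 3$, there is an $n$-dimensional Calabi--Yau pair $(X,B)$ of index one and coregularity zero, with $X$ of Fano type, such that $c(X,B)=\calt(X,B)=2$.
\end{theorem}

No crepant Galois cover of these pairs is of cluster type. Hence, the second alternative of~\cite[Theorem 1.4]{MY24} cannot be absorbed into the first by allowing Galois covers of larger degree. The following theorem gives a negative answer to the first question of~\cite[\S7]{MY24}.

\begin{theorem}\label{thm:question}
For every $n\geq 3$, there is an $n$-dimensional dlt Calabi--Yau pair $(X,B)$ of index one, coregularity zero, and complexity two which is not log rational, although $X$ and all the strata of $B$ are rational.
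\end{theorem}

\subsection{The method}
Let $D$ be a prime divisor of $X\setminus B$. We look for a rational function whose only zero, among all the divisors on all the crepant models, is $D$. If such a function exists, then $D$ can neither be contracted nor be a branch divisor of a crepant Galois cover. When this applies to enough divisors, the covers are controlled by a fundamental group.

These functions come from multiplicity estimates in the style of Iskovskikh, Manin, and Pukhlikov. The closest earlier work is by Pukhlikov~\cite{Puk19,Puk23}, who used divisorial canonicity to exclude rationally connected Galois covers with abelian, or more generally non-perfect, group. No statement of that kind can hold for a rational variety. For crepant covers, we only need estimates along the boundary, and the group is arbitrary. Conditions along the boundary also appear in the work of Cheltsov, Dubouloz, and Park on affine Fano varieties~\cite{CDP18}. Theorem~\ref{thm:question} has a different proof. It combines the Sarkisov program of Corti and Kaloghiros~\cite{CK16} with a variant of Manin's use of the Galois action on the Picard group~\cite{Man86}.

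Our arguments do not exclude arbitrary non-Galois rational maps from a torus (see Question~\ref{q:unirational}).

\section{Preliminaries}

We work over $\cc$. In this section, we fix the terminology and collect the facts that we need about covers and singularities. All valuations are divisorial and have value group $\zz$.

\subsection{Calabi--Yau pairs}
A \emph{Calabi--Yau pair of index one} is a projective log canonical pair $(X,B)$ with $K_X+B\sim 0$. We fix a rational volume form $\omega$ with $\divi(\omega)=-B$, and we call $U=X\setminus B$ the \emph{interior}. The log discrepancy of a valuation $v$ is the non-negative integer
\[
a(v)=1+v(\omega).
\]
If $K_X$ is $\qq$-Cartier, then the log discrepancy with respect to $X$ is $A_X(v)=a(v)+v(B)$. If $U$ is smooth, then a valuation with $a(v)\leq1$ is either a prime divisor of $U$ or has its center in $B$. The localization sequence for class groups gives
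\begin{equation}\label{eq:units}
c(X,B)=\dim X+\dim_\qq\Cl_\qq(U)-\rank\bigl(\mathcal O(U)^*/\cc^*\bigr).
\end{equation}

\subsection{Crepant covers}

\begin{definition}\label{def:cover}
A \emph{crepant cover} of $(X,B)$ is a Calabi--Yau pair $(Y,B_Y)$ with a dominant generically finite rational map $f\colon Y\dashrightarrow X$ such that $\divi(f^*\omega)=-B_Y$. It is \emph{Galois} if $\cc(Y)/\cc(X)$ is Galois, a \emph{crepant model} if $f$ is birational, and a \emph{finite crepant morphism} if $f$ is a finite morphism. The \emph{alteration complexity} $\calt(X,B)$ is the infimum of $c(Y,B_Y)$ over all crepant Galois covers (see~\cite[Definition 2.21]{Mor24}).
\end{definition}

Boundaries are always effective in this article. If a valuation $\nu$ of $\cc(Y)$ restricts to $rv$ on $\cc(X)$, then
\begin{equation}\label{eq:ram}
a(\nu)=r\,a(v).
\end{equation}
In particular, a finite morphism onto a pair is crepant, for a suitable boundary, exactly when its branch divisors lie in the boundary. So the Galois closure of a finite crepant morphism is again a finite crepant morphism.

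\begin{lemma}\label{lem:adjunction}
Let $(X,B)$ be a Calabi--Yau pair of index one. Let $S$ be a normal component of $B$ and let $(S,B_S)$ be obtained by adjunction. If $(X,B)$ is log rational, or has a log rational crepant Galois cover, then the same holds for $(S,B_S)$.
\end{lemma}

\begin{proof}
Let $f\colon\Gm^n\dashrightarrow X$ be a Galois rational map for which $f^*\omega$ is a constant multiple of the invariant form. Let $\nu$ be a valuation above $\ord_S$. By~\eqref{eq:ram}, we have $a(\nu)=0$, so $\nu$ is toric. Its residue field is the function field of $\Gm^{n-1}$. This field is Galois over $\cc(S)$, and equals $\cc(S)$ if $f$ is birational. The residue of $f^*\omega$ along $\nu$ is an invariant form, and it is a non-zero constant multiple of the pull-back of ${\rm Res}_S\,\omega$.
\end{proof}

\subsection{Singularities of divisors}
We use inversion of adjunction for log canonicity~\cite{Kaw07} without further comment. We also use the following standard estimate (see~\cite[3.14.1]{Kol97}).

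\begin{lemma}\label{lem:mult}
Let $x\in X$ be a smooth point and let $\Delta$ be an effective $\qq$-divisor with $\mult_x\Delta\leq1$. Then $(X,\Delta)$ is log canonical near $x$. Moreover, $v(\Delta)\leq A_X(v)-1$ for every exceptional valuation $v$ whose center contains $x$.
\end{lemma}

\begin{lemma}\label{lem:surface}
Let $S$ be a normal projective surface with an action of a finite group $G$. Let $H$ be an invariant ample Cartier divisor which is a smooth or nodal curve. Assume that $G$ permutes the components of $H$ transitively, and that every orbit in $H$ has at least $H^2$ points. Assume further that one of the following holds:
\begin{enumerate}
\item $S$ is smooth along $H$, or
\item $H^2=1$ and the only singular point of $S$ on $H$ is an $A_1$ point at a node of $H$.
\end{enumerate}
Then $(S,\Delta)$ is log canonical near $H$ for every invariant effective $\qq$-Cartier $\qq$-divisor $\Delta\equiv H$.
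\end{lemma}

\begin{proof}
Write $\Delta=bH+(1-b)\Delta'$, where $0\leq b\leq 1$ and $\Delta'\equiv H$ is invariant, effective, and has no common component with $H$. As $(S,H)$ is log canonical near $H$, we may assume that $\Delta=\Delta'$. The hypothesis on orbits gives $\mult_x\Delta\leq 1$ at each point $x\in H$ where $S$ is smooth, so Lemma~\ref{lem:mult} applies there.

Let $\rho\colon\widetilde S\to S$ be the blow-up of the $A_1$ point, with exceptional curve $E$. We have $\rho^*H=\widetilde H+E$ and $\rho^*\Delta=\widetilde\Delta+mE$. Then $0\leq\widetilde\Delta\cdot\widetilde H=1-2m$, so $\widetilde\Delta\cdot E=2m\leq1$. Hence, $(\widetilde S,E+\widetilde\Delta)$ is log canonical near $E$. Since $\rho$ is crepant and $m\leq 1$, the lemma follows.
\end{proof}

\subsection{Fundamental groups}
We call a variety \emph{simply connected} if it has no non-trivial connected finite \'etale cover. A normal simply connected variety has no non-constant units, since a suitable root of such a unit would define a cover.

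\begin{lemma}\label{lem:pi1}
Let $X$ be a smooth Fano variety of dimension at least two. Let $H\in|-K_X|$ be a prime divisor whose class is not divisible in $\Pic(X)$. Assume that $H$ is smooth in codimension one, or that $X$ is a surface and $H$ is nodal. Then $X\setminus H$ is simply connected.
\end{lemma}

\begin{proof}
Let $G$ be the group of a connected Galois \'etale cover of $X\setminus H$. We claim that $G$ is abelian. In the first case, the cover stays connected over a general complete intersection surface $S$. The surface $S$ is simply connected and $S\cap H$ is a smooth ample curve. So $\pi_1(S\setminus H)$ is abelian by~\cite[Proposition 3.27]{Nor83}. In the second case, $X\setminus H$ contains an open torus by~\cite[Proposition 1.3]{GHK15}, which gives the claim.

If $G\neq1$, there is then a non-trivial cover given by $g^{1/p}$, with $p$ prime and $\divi(g)=jH+pE$. The group $\Pic(X)$ is free and $H$ is primitive. Hence, $p$ divides $j$ and $g$ is a $p$-th power, which is a contradiction.
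\end{proof}

\section{Persistent divisors}

In this section, we introduce the obstruction. Throughout, $(X,B)$ is a Calabi--Yau pair of index one with interior $U$.

\begin{definition}
A prime divisor $D\not\subset B$ is \emph{persistent} if there is a non-constant $\varphi\in\cc(X)$ such that $v(\varphi)\leq0$ for every valuation $v\neq\ord_D$ with $a(v)\leq1$.
\end{definition}

\begin{proposition}\label{prop:persistent}
Let $D$ be persistent and let $f\colon(Y,B_Y)\dashrightarrow(X,B)$ be a crepant Galois cover. Then some prime divisor of $Y\setminus B_Y$ lies above $D$, and $\cc(Y)/\cc(X)$ is unramified over $\ord_D$.
\end{proposition}

\begin{proof}
As $Y$ is normal and projective, the function $f^*\varphi$ vanishes along a prime divisor $\nu$ of $Y$. We have $a(\nu)\leq1$ because $B_Y$ is effective. Let $rv$ be the restriction of $\nu$. Then $v(\varphi)>0$, and $a(v)\leq 1$ by~\eqref{eq:ram}. Thus $v=\ord_D$, and~\eqref{eq:ram} gives $r=a(\nu)=1$. All the valuations above $\ord_D$ are conjugate to $\nu$.
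\end{proof}

We will also need a version for fibrations. We write $t$ for the coordinate of $\pp^1$ and $K=\cc(t)$.

\begin{proposition}\label{prop:fibration}
Let $X\to\pp^1$ be a fibration and let $Z$ be either $\af^1$ or $\Gm$. Assume that the following conditions hold:
\begin{enumerate}
\item the geometric generic fiber of $U$ is smooth and simply connected,
\item every horizontal prime divisor not contained in $B$ is persistent, and
\item if $c\in Z$, $v(t-c)>0$, and $a(v)\leq1$, then $v(t-c)=a(v)=1$.
\end{enumerate}
Then the function field of any crepant Galois cover is $\cc(X)$ if $Z=\af^1$, and is $\cc(X)(t^{1/m})$ for some $m$ if $Z=\Gm$. Furthermore, every crepant model has complexity at least $\dim X$ if $Z=\af^1$, and at least $\dim X-1$ if $Z=\Gm$.
\end{proposition}

\begin{proof}
Let $(Y,B_Y)$ be a crepant Galois cover and let $K'$ be the algebraic closure of $K$ in $\cc(Y)$. The extension $K'/K$ is Galois. By (2), Proposition~\ref{prop:persistent}, and purity, $\cc(Y)$ defines a geometrically connected \'etale cover of $U_{K'}$. By (1), we get $\cc(Y)=K'\cdot\cc(X)$.

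For $c\in Z$, the function $t-c$ vanishes along a prime divisor $\nu_c$ of $Y$. By (3) and~\eqref{eq:ram}, we have $\nu_c(t-c)=a(\nu_c)=1$. Thus, $K'/K$ is unramified over $Z$. This proves the first statement.

Now, let $(Y,B_Y)$ be a crepant model and let $u$ be a unit on its interior. By Proposition~\ref{prop:persistent}, $u$ is a unit on $U_K$. Hence $u\in K$ by (1). Since $\nu_c(u)=0$ for all $c\in Z$, it is a unit on $Z$. We conclude by~\eqref{eq:units}.
\end{proof}

\section{Quintic del Pezzo fibrations}

In this section, we prove Theorem~\ref{thm:rational}. The threefold will be a family of hyperplane sections of the quintic del Pezzo threefold.

\subsection{The special fiber}
Let $V\subset\pp^6$ be defined by the $4\times4$ Pfaffians of the skew-symmetric matrix with entries $x_{i+j}$, for $0\leq i<j\leq4$. These are
\begin{gather*}
x_1x_5-x_2x_4+x_3^2,\qquad x_1x_6-x_2x_5+x_3x_4,\qquad x_1x_7-x_3x_5+x_4^2,\\
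x_2x_7-x_3x_6+x_4x_5,\qquad x_3x_7-x_4x_6+x_5^2.
\end{gather*}
The variety $V$ is preserved by the involution $x_i\leftrightarrow x_{8-i}$ and by the $\Gm$-action in which $x_i$ has weight $i$. We set $S=V\cap\{x_6=x_1\}$. It is preserved by $\mu_5\subset\Gm$.

\begin{lemma}\label{lem:V}
The following statements hold.
\begin{enumerate}
\item $V$ is a smooth threefold with $\Pic(V)=\zz\cdot\mathcal O(1)$ and $\omega_V=\mathcal O(-2)$.
\item $S$ is a smooth quintic del Pezzo surface with $\Pic(S)^{\mu_5}=\zz K_S$.
\item For some $\lambda\neq0$, the curve $P=S\cap\{x_7=\lambda x_2\}$ is a pentagon of lines. The group $\mu_5$ permutes these lines cyclically and acts freely on $P$.
\item The pencil $\langle x_2,x_7\rangle$ on $S$ has smooth total space and reduced members.
\end{enumerate}
\end{lemma}

\begin{proof}
On $V$, the equations $x_1=x_2=0$ imply $x_3=x_4=x_5=0$. So $V$ is covered by the charts $x_1=1$ and $x_2=1$ and their images under the involution. The first chart is $\af^3$, with coordinates $x_2,x_3,x_4$. The second is the smooth hypersurface
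\[
x_5(1-x_1x_3)=x_1x_6+x_3^3
\]
in $\af^4$. Thus, $V$ is a smooth linear section of ${\rm Gr}(2,5)$ of dimension three. This gives (1).

In the first chart, $x_6$ is a weighted homogeneous polynomial of positive degree, so the level set $x_6=1$ is smooth. At the points of the second chart with $x_1=0$, we can solve for $x_5$, so $S$ is smooth there too. The remaining point of $S$ is the coordinate point $e_7$. At this point $x_6$ is a local coordinate and $x_1$ vanishes to order two. Hence, $S$ is a smooth quintic del Pezzo surface.

A generator of $\mu_5$ acts as a $5$-cycle in ${\rm Aut}(S)=\mathfrak S_5$. Its invariant classes are the multiples of $K_S$. Its two orbits on the ten lines are anticanonical pentagons, which meet transversally at five points. The action on each pentagon is free. So neither pentagon contains the fixed points $e_2,e_7\in S$. Its equation is an eigenvector involving both $x_2$ and $x_7$, so it is a combination of these two coordinates. This gives (2) and (3).

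The total space of the pencil is the blow-up of $S$ at five points. It is a rational elliptic surface with two fibers of type $I_5$. The other fibers have Euler number at most two, so they are reduced.
\end{proof}

\subsection{The construction}
Let $\sigma,\tau$ be coordinates of weights $1,5$ on $\af^2$. Consider the projective variety
\[
\mathcal V=\bigl(V\times(\af^2\setminus 0)\bigr)/\Gm,
\]
which maps to $\pp^1$ by $t=\tau/\sigma^5$. We set
\[
\ell_6=x_6-\tau x_1,\qquad \ell_7=x_7-(\lambda\tau+\sigma^5)x_2.
\]
Let $N$ be a positive integer. Let $p$ and $q$ be general forms in $\sigma,\tau$ of weights $5N-1$ and $5N$, respectively. They have no common zero on $\af^2\setminus0$, and $\sigma$ divides $p$. We define
\[
H=\{\ell_6=\ell_7=0\}\ \subset\ X=\{q\,\ell_6=p\,\ell_7\}\ \subset\ \mathcal V.
\]
The surface $H$ does not depend on $N$, $p$, or $q$. On $X$ it is the divisor of $z=\ell_6/p=\ell_7/q$, which has degree one in the $x_i$ and weight $7-5N$. Let $\pi\colon X\to\pp^1$ be the projection. We write $X_c$ and $H_c$ for the fibers over $c\in\af^1$. We set $X_\infty=\{\sigma=0\}$, so that $\pi^*(\infty)=5X_\infty$, and
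\[
B=H+X_\infty.
\]

\begin{lemma}\label{lem:X}
The pair $(X,B)$ is Calabi--Yau of index one and coregularity zero. Moreover, the following statements hold.
\begin{enumerate}
\item $X$ and $H$ are smooth over $\af^1$, and the curves $H_c$ are reduced.
\item The generic fiber $X_K$ is a smooth quintic del Pezzo surface, and $X$ is rational.
\item $\Cl(X)$ is generated by $H$ and $X_\infty$, and $c(X,B)=3$.
\item Every horizontal curve in $H$ has degree at least five over $\pp^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $\af^1$, we set $\sigma=1$ and work in $V\times\af^1$. Where $t\neq0$, acting by a fifth root of $t$ identifies the fiber of $H$ with $S\cap\{x_7=(\lambda+t^{-1})x_2\}$. So $H$ is \'etale locally the total space of the pencil in Lemma~\ref{lem:V}(4). Near $t=0$, the same holds after acting by a fifth root of $\lambda t+1$ and applying the involution. Thus, $H$ is smooth over $\af^1$, with reduced fibers. In particular, $d\ell_6$ and $d\ell_7$ are independent along $H$, so $X$ is smooth along $H$. It is smooth elsewhere over $\af^1$ by Bertini's theorem. This proves (1).

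Near $\infty$, we set $\tau=1$. Then $X=\widetilde X/\mu_5$, where $\widetilde X\subset V\times\af^1_\sigma$ has fiber $S$ over $\sigma=0$. The pull-back $\widetilde H$ of $H$ restricts to $P$ on $S$. The fixed locus of $\mu_5$ lies in $S$ and misses the ample curve $P$, so it is finite. Therefore, $(\widetilde X,S+\widetilde H)$ and $(X,B)$ are log canonical near the special fiber. As $P$ has nodes, the coregularity is zero. Moreover, $X$ is smooth along all of $H$. A horizontal curve $C\subset H$ has degree $5X_\infty\cdot C$, and $X_\infty$ is Cartier near $C$. This proves (4).

We turn to the canonical class. On the affine cone over $V$, the canonical module is generated by
\[
\Omega=x_1^{-2}\,dx_1\wedge dx_2\wedge dx_3\wedge dx_4.
\]
Indeed, $\Omega$ is a generator away from the prime divisor $x_1=0$, and it has the correct degree $2$. Its weight is $8$. Consider the residue of
\[
\frac{\Omega\wedge d\sigma\wedge d\tau}{\sigma\,(q\ell_6-p\ell_7)}
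\]
along $q\ell_6=p\ell_7$, divided by $z$. It has degree zero and weight $8+5-(5N+6)-(7-5N)=0$. The action of $\Gm^2$ is free in codimension one, so this form induces a volume form on $X$ with divisor $-B$.

The generic fiber is smooth because $S$ is. A quintic del Pezzo surface over any field is rational~\cite{SD72}, which gives (2). The group $\Pic(X_K)$ embeds into $\Pic(S)^{\mu_5}=\zz K_S$ by specialization, so it is generated by $H$. Every $X_c$ is a prime divisor by Lemma~\ref{lem:V}(1), and $X_c\sim5X_\infty$. This gives (3).
\end{proof}

\subsection{Persistence}
Part (4) of Lemma~\ref{lem:X} controls the valuations with horizontal center. The valuations with vertical center are controlled by taking $N$ large.

\begin{proposition}\label{prop:quintic}
If $N$ is large enough, then every horizontal prime divisor $D\neq H$ of $X$ is persistent. Moreover, condition (3) of Proposition~\ref{prop:fibration} holds with $Z=\af^1$.
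\end{proposition}

\begin{proof}
By Lemma~\ref{lem:X}(3), we have $D\sim kH+lX_\infty$ with $k\geq1$. For $c\in\af^1$, let $m_c$ and $m'_c$ be the largest and the smallest multiplicity of $D|_H$ along a component of $H_c$. Below, the constants $C_i$ depend only on the surface $H\subset\mathcal V$.

\medskip
\noindent\textit{Step 1: We construct the function $\varphi$.}
\medskip

If $H_c$ is irreducible, then $m_c=m'_c$. Suppose that $H_c=\sum Z_i$ is reducible. Write $D|_H=D'+\sum n_iZ_i$, where $D'$ contains no $Z_i$. Both $D\cdot Z_j$ and $D'\cdot Z_j$ lie between $0$ and $D\cdot H_c=5k$. So $|(\sum n_iZ_i)\cdot Z_j|\leq5k$ for each $j$. The kernel of the intersection form on the $Z_i$ is spanned by $\sum Z_i$. Hence, the differences $n_i-n_j$ are bounded by a fixed multiple of $k$. There are finitely many reducible fibers, so
\[
\sum_c(m_c-m'_c)\leq C_1k.
\]

Fix a very ample linear system on $H$. Let $\Gamma$ be a general member and let $d$ be its degree over $\pp^1$. As $z$ has weight $7-5N$, we have $H\cdot\Gamma=C_2-Nd$. Thus,
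\[
d\sum_c m'_c\leq D\cdot\Gamma=k(C_2-Nd)+\frac{ld}{5}.
\]
It follows that $b:=l/5-\sum_cm_c\geq k(N-C_3)$. We assume that $N\geq C_3+5$, so $b\geq 5k$. We choose $\varphi$ with
\begin{equation}\label{eq:phi}
\divi(\varphi)=D-kH-\sum_cm_cX_c-b\,\pi^*(\infty).
\end{equation}
Let $v\neq\ord_D$ satisfy $a(v)\leq1$. We need to show that $v(\varphi)\leq0$. This is clear if $v$ is a prime divisor of $X$. Otherwise, $v$ is exceptional with center in $B$.

\medskip
\noindent\textit{Step 2: We treat the centers not contained in $X_\infty$.}
\medskip

Over $\af^1$, both $X$ and $H$ are smooth. So the center of $v$ is a curve $C\subset H$ and $a(v)=1$. For every effective divisor $G$ not containing $H$, we have
\begin{equation}\label{eq:restriction}
v(G)\leq\ord_C(G|_H).
\end{equation}
Indeed, this is clear if $m=\ord_C(G|_H)$ is zero. Otherwise, $(X,H+\frac1mG)$ is log canonical at the generic point of $C$, so $v(G)\leq m\,a(v)$.

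If $C$ is horizontal, then it has degree at least five, while $D|_H$ has degree $5k$. Hence, $v(D)\leq k\leq k\,v(H)$. If $C\subset H_c$, then $v(D)\leq m_c\leq m_c\,v(X_c)$. In both cases, we get $v(\varphi)\leq 0$. In the second case, \eqref{eq:restriction} also gives $v(X_c)=1$, because $H_c$ is reduced. This proves the last assertion of the proposition.

\medskip
\noindent\textit{Step 3: We treat the centers contained in $X_\infty$.}
\medskip

Let $\widetilde D$ be the pull-back of $D$ to $\widetilde X$ and set $\Delta=\frac1k\widetilde D|_S$. It is $\mu_5$-invariant and $\Delta\equiv P$. By Lemma~\ref{lem:surface}, the pair $(S,\Delta)$ is log canonical near $P$. As $\Delta$ has degree five in $\pp^5$, its multiplicities are at most five. Therefore, $(S,\frac45P+\frac15\Delta)$ is log canonical everywhere. It follows that
\[
\Bigl(X,\;X_\infty+\frac45H+\frac1{5k}D\Bigr)=\Bigl(X,\;B+\frac{1}{5k}(D-kH)\Bigr)
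\]
is log canonical near $X_\infty$. Thus, $v(D-kH)\leq5k\,a(v)\leq5k$. Since $v(\pi^*(\infty))\geq1$ and $b\geq5k$, we conclude from~\eqref{eq:phi} that $v(\varphi)\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Take $N$ as in Proposition~\ref{prop:quintic}. The geometric generic fiber of $U$ is the complement of a smooth anticanonical curve in a quintic del Pezzo surface. It is simply connected by Lemma~\ref{lem:pi1}. So Proposition~\ref{prop:fibration} applies with $Z=\af^1$. Together with Lemma~\ref{lem:X}, it gives (1) and (3). Statement (2) follows from (1) by taking the Galois closure.
\end{proof}

\section{Double spaces}

In this section, we prove Theorem~\ref{thm:maximal}. Let $n\geq3$. In $\pp(1^{n+1},n)$, with coordinates $z,y_1,\dots,y_n,w$, we consider
\begin{equation}\label{eq:double}
X=\{w^2+w\,y_1\cdots y_n=g(y_1,\dots,y_{n-1})+z\,h(z,y_1,\dots,y_n)\},\qquad B=X\cap\{z=0\}.
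\end{equation}
Here, $g$ and $h$ are general forms of degrees $2n$ and $2n-1$. Let $o\in B$ be the point at which only $y_n$ is non-zero. By Bertini's theorem, $B$ is smooth away from $o$ and $X$ is smooth away from $B$. Since $h(o)\neq0$, the variety $X$ is smooth. It is a double cover of $\pp^n$ with $-K_X\sim B$, $B^n=2$, and $\Pic(X)=\zz B$.

\begin{lemma}\label{lem:double}
The pair $(X,B)$ is Calabi--Yau of index one and coregularity zero. Every prime divisor $Z$ of $B$ with $o\notin Z$ satisfies $B^{n-2}\cdot Z\geq2$.
\end{lemma}

\begin{proof}
The functions $w,y_1,\dots,y_{n-1}$ are local coordinates on $X$ at $o$, and $B$ has equation
\[
w\,y_1\cdots y_{n-1}+w^2-g=0.
\]
For the weights $(n,1,\dots,1)$, and so for an open cone of weights, the initial form is $w\,y_1\cdots y_{n-1}$. Hence, $(X,B)$ is log canonical by the semicontinuity of log canonical thresholds. The monomial valuations in this $n$-dimensional cone have log discrepancy zero. So the coregularity is zero.

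A prime divisor $Z\not\ni o$ of degree one maps birationally onto a hyperplane $y_n=L(y_1,\dots,y_{n-1})$ of $\pp^{n-1}$. Then $(y_1\cdots y_{n-1}L)^2+4g=Q^2$ for a form $Q$ of degree $n$. The pairs $(L,Q)$ depend on $n-1+\binom{2n-2}{n-2}$ parameters. This is less than the number $\binom{3n-2}{n-2}$ of coefficients of $g$. Thus, no such $Z$ exists for general $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
We show that every prime divisor $D\neq B$ is persistent. Choose $\varphi$ with $\divi(\varphi)=D-kB$. It suffices to consider an exceptional valuation $v$ with $a(v)\leq1$ and center $Z\subset B$.

We claim that $D$ has multiplicity at most $k$ at some point of $Z$. Suppose that $o\in Z$. Intersecting with $n-2$ general members of $|B|$ through $o$, we get
\[
2\mult_oD\leq\mult_oB\cdot\mult_oD\leq D\cdot B^{n-1}=2k.
\]
Suppose that $o\notin Z$. Then $X$ and $B$ are smooth along $Z$, so $a(v)\leq1$ forces $Z$ to be a divisor of $B$. By Lemma~\ref{lem:double}, we have $2\mult_ZD\leq D\cdot B^{n-1}=2k$. This proves the claim. Lemma~\ref{lem:mult} now gives
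\[
v(D)\leq k(A_X(v)-1)\leq k\,v(B),
\]
that is, $v(\varphi)\leq0$.

Statement (1) follows from Proposition~\ref{prop:persistent}. By the same proposition and purity, every crepant Galois cover is \'etale over $U$. As $U$ is simply connected by Lemma~\ref{lem:pi1}, we get (2). By (1), a unit on the interior of a crepant model is a unit on $U$, so it is constant. Thus, every crepant model has complexity at least $n$ by~\eqref{eq:units}. Since $c(X,B)=n$, we get (3).
\end{proof}

\section{Surface fibrations of complexity two}

In this section, we prove Theorem~\ref{thm:two} and Theorem~\ref{thm:question}. Both reduce to dimension three. Indeed, taking the product with the toric pair on $(\pp^1)^{n-3}$ preserves the index, the coregularity, and the complexity. It also preserves the Fano type condition, the dlt condition, and the rationality of the strata. If the product is log rational, then so is the threefold pair, by Lemma~\ref{lem:adjunction}. Pairs of index one and complexity at most one are log rational (see~\cite{BMSZ18,ELY25} and~\cite[Theorem 1.1]{MY24}). So if the product has $\calt\leq1$, then the threefold pair has $\calt=0$, again by Lemma~\ref{lem:adjunction}.

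\subsection{Fibrations of degree one}
Let $d\geq2$. Consider the $\pp(1,1,2,3)$-bundle over $\pp^1$ with Cox coordinates
\[
\begin{array}{c|ccccc}
 & t_0,t_1 & z & u & y & w\\ \hline
\text{bidegree} & (1,0) & (0,1) & (d,1) & (2d,2) & (3d,3)
\end{array}
\]
and, inside it, a hypersurface $X$ of bidegree $(6d,6)$ given by
\begin{equation}\label{eq:dp1}
w^2+uwy=y^3+\sum_{j=1}^6z^jf_j(t_0,t_1;u,y).
\end{equation}
It lies in the smooth locus of the bundle. The divisor $H=X\cap\{z=0\}$ is the product of $\pp^1$ and a nodal curve. We set $B=H+X_0+X_\infty$, so that $K_X+B\sim0$ by adjunction. We say that $X$ is \emph{admissible} if the following conditions hold:
\begin{enumerate}
\item[(i)] $X\setminus B$ is smooth,
\item[(ii)] $X_0$ and $X_\infty$ are smooth, and their anticanonical curves are smooth or nodal,
\item[(iii)] every fiber $X_c$ has at worst an $A_1$ point at the node of $H_c$, and
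\item[(iv)] the generic fiber $X_K$ has Picard rank one.
\end{enumerate}

\begin{lemma}\label{lem:admissible}
Admissible threefolds exist for $d=2$. Admissibility is preserved by the base change $t\mapsto t^m$, which replaces $d$ with $md$.
\end{lemma}

\begin{proof}
Conditions (i)--(iii) hold for general coefficients. The first is Bertini's theorem. The second holds because a general del Pezzo surface of degree one has an equation of this shape. For the third, the node is singular on $X_c$ only at the zeros of the coefficient of $zu^5$. At these finitely many points, a general coefficient of $z^2u^4$ makes the quadratic part non-degenerate.

For (iv), let $A$ be the vector space of tuples $(f_1,\dots,f_6)$ of forms in $u,y$. The universal affine surface $z=1$ over $A$ is an affine space, as we can solve for $f_6$. Hence, the monodromy invariants in the Picard group of a smooth member have rank one. By Zariski's Lefschetz theorem, a general line in $A$ has the same monodromy group. Over $\af^1$, the family $X$ is given by a polynomial map $\af^1\to A$, and parametrized lines are among the allowed maps. Finitely many loops generating the monodromy persist under small perturbations of the map. So (iv) holds on a non-empty analytic open set of coefficients. This set meets the dense Zariski open set where (i)--(iii) hold.

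Conditions (i)--(iii) are clearly preserved by the base change. The splitting field of $\Pic(X_{\overline K})$ is unramified at $t=0$ by (ii). So it is linearly disjoint from $K(t^{1/m})$, and (iv) is preserved too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $X$ be admissible. Every fiber has isolated singularities along the ample curve $H_c$, so it is normal and irreducible. By (iii), the pair $(X,H+X_c)$ is log canonical near $H_c$ for every $c$. Together with (i) and (ii), this shows that $(X,B)$ is log canonical and that condition (3) of Proposition~\ref{prop:fibration} holds with $Z=\Gm$. At the node of $H_0$, the divisor $B$ has three transversal branches, so the coregularity is zero. The group $\Cl(X)$ is generated by $H$ and $X_\infty$, so $c(X,B)=2$. There is an ample Cartier divisor $G$ with support $B$. For small $\epsilon>0$, the pair $(X,B-\epsilon G)$ shows that $X$ is of Fano type.

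We claim that every horizontal prime divisor $D\neq H$ is persistent. Write $D\sim kH+lX_\infty$. The curves $\Gamma=\pp^1\times\{{\rm pt}\}$ cover $H$ and satisfy $H\cdot\Gamma=-d$. From $D\cdot\Gamma\geq0$, we get $l\geq dk\geq2k$. Choose $\varphi$ with
\[
\divi(\varphi)=D-kB-(l-2k)X_\infty.
\]
Let $v$ be an exceptional valuation with $a(v)\leq1$. Its center lies in $B$, and $A_X(v)-1\leq v(B)$. So it suffices to show that
\begin{equation}\label{eq:canonical}
v(D)\leq k(A_X(v)-1).
\end{equation}
If the center is a horizontal curve in $H$, then $D$ has multiplicity at most $D\cdot H_c=k$ at its general point. In this case, Lemma~\ref{lem:mult} gives~\eqref{eq:canonical}. Otherwise, the center lies in a fiber $X_c$. By Lemma~\ref{lem:surface}, the pair $(X_c,\frac1kD|_{X_c})$ is log canonical near $H_c$. For $c\in\{0,\infty\}$, the lemma applies to every anticanonical curve, so this pair is log canonical everywhere. Thus, $(X,X_c+\frac1kD)$ is log canonical near the center of $v$. As $v(X_c)\geq1$, we get~\eqref{eq:canonical}.

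By Lemma~\ref{lem:pi1}, Proposition~\ref{prop:fibration} now applies to every admissible threefold, with $Z=\Gm$. Its first statement shows that a crepant Galois cover of $(X,B)$ is a crepant model of a base change $t\mapsto t^m$. This base change is admissible. By the second statement, its crepant models have complexity at least two. Hence, $\calt(X,B)=2$.
\end{proof}

\subsection{Fibrations of degree six}
Terminal threefolds with nef and big anticanonical divisor form a bounded family~\cite{Bir21}. So there is a constant $M$ such that each of them is defined over an algebraically closed subfield of $\cc$ of transcendence degree at most $M$. Let $\beta\in\cc[t]$ have degree at least $M+4$ and algebraically independent coefficients. We consider the smooth threefold
\[
U=\{\xi_0^3+t\xi_1^3+t^2\xi_2^3-3t\,\xi_0\xi_1\xi_2+3\xi_0=\beta(t)\}\subset\af^3\times\Gm.
\]
Set $t=s^3$ and $x_j=\xi_0+\zeta^js\xi_1+\zeta^{2j}s^2\xi_2$, where $\zeta$ is a primitive cube root of unity. Then $U$ is the free quotient of
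\[
U'=\{x_0x_1x_2+x_0+x_1+x_2=\beta(s^3)\}\subset\af^3\times\Gm
\]
by the action of $\mu_3$ that scales $s$ and permutes the $x_j$ cyclically. The residue form
\[
\omega=\frac{dx_0\wedge dx_1}{1+x_0x_1}\wedge\frac{ds}{s}=d\log x_0\wedge d\log(1+x_0x_1)\wedge d\log s
\]
is invariant, so it descends to a nowhere vanishing form on $U$. It is the invariant form of the open torus $\{x_0(1+x_0x_1)\neq0\}\subset U'$. In particular, $a(v)\geq0$ for every valuation $v$.

Let $K'=\cc(s)$. The closure of $U'_{K'}$ in $(\pp^1)^3$ descends to a sextic del Pezzo surface $S$ over $K$. Over $K'$, it is the blow-up of $\pp^1\times\pp^1$ at the two points where $x_0x_1=-1$ and $x_0+x_1=\beta$. Its boundary is the triangle of conics $x_j=\infty$. The space $\Pic(S_{\overline K})_\qq$ is spanned by these conics and by the difference of the two exceptional curves, which is orthogonal to them. The group $\Gal(\overline K/K)$ acts on this difference by the character $\chi$ of $K(\sqrt{\beta^2+4})$. Indeed, this is clear over $K'$, and $[K':K]$ is odd.

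We say that $g\in\Gal(\overline K/K)$ is a \emph{rotation} if it acts non-trivially on $K'$. A rotation permutes the sides and the vertices of the triangle cyclically. Therefore,
\begin{equation}\label{eq:free}
\text{a rotation fixes no log canonical place over }S_{\overline K}.
\end{equation}
By a \emph{$K$-model}, we mean a smooth projective surface over $K$ with function field $\cc(U)$ on which $\omega/d\log t$ has no zeros.

\begin{lemma}\label{lem:trace}
For every $K$-model $S'$, the splitting field of $\Pic(S'_{\overline K})$ contains $\sqrt{\beta^2+4}$.
\end{lemma}

\begin{proof}
Let $S''$ be the minimal common resolution of $S$ and $S'$. We claim that it is a $K$-model. A curve along which the form vanishes is exceptional over both $S$ and $S'$, and blowing up a point on such a curve produces another one. So if there were such curves, one of them would be a $(-1)$-curve. This contradicts minimality.

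Hence, $S''\to S$ and $S''\to S'$ are compositions of blow-ups of $K$-models at Galois orbits of boundary points. A boundary point determines a log canonical place: the component through it if it is a smooth point of the boundary, and its blow-up if it is a node. By~\eqref{eq:free}, a rotation $g$ fixes no boundary point. So $g$ has the same trace on the geometric Picard groups of $S$, $S''$, and $S'$. On $S$, this trace is $\chi(g)$.

Let $h$ act trivially on $\Pic(S'_{\overline K})$. Then $g$ and $gh^3$ are rotations with the same trace. Thus $\chi(h)=\chi(h^3)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:question}]
First, we construct the pair. Take a log smooth compactification $(\widehat X,\widehat B)$ of $U$ on which $t$ is a morphism. We have $K_{\widehat X}+\widehat B\sim E$, where $E=\sum a(\widehat B_i)\widehat B_i\geq0$. Both $U$ and its general fiber have logarithmic Kodaira dimension zero, as they are dominated by tori. Run the $(K_{\widehat X}+\widehat B)$-MMP over $\pp^1$. By abundance for threefolds~\cite{KMM94}, it ends with a $\qq$-factorial dlt pair $(X,B)$ for which $K_X+B$ is $\qq$-linearly pulled back from $\pp^1$. Since its Iitaka dimension is zero, we get $K_X+B\sim_\qq0$. So the MMP contracts exactly the components of $E$. Hence, $\divi(\omega)=-B$, and the interior of $X$ has the same prime divisors as $U$.

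The surface $S$ has Picard rank one and irreducible boundary, and the fibers of $U\to\Gm$ are integral. So $\Cl(U)$ is finite, and the units of $U$ are generated by $t$ and $\cc^*$. By~\eqref{eq:units}, we have $c(X,B)=2$. The coregularity is zero because a torus is a crepant cover~\cite[Proposition 3.11]{FMM22}. In particular, the strata of $B$ are rational, as they have dimension at most two and coregularity zero. The surface $S$ has a $K$-point by~\cite{GHS03}, so it is $K$-rational by~\cite[Theorem 29.4]{Man86}. Thus, $X$ is rational.

Now, suppose that $(X,B)$ is log rational. Take a $\qq$-factorial terminalization of $X$ and run an MMP for the canonical divisor over $\pp^1$. We obtain a crepant model $X^0$ with a Mori fiber space structure $X^0\to Z^0$ such that $t\in\cc(Z^0)$. By~\cite{CK16}, it is connected to the toric pair on $\pp^3$ by a chain of Sarkisov links, all of whose varieties are $\qq$-factorial terminal crepant models. Let $X^i\to Z^i$ be the last Mori fiber space in the chain with $t\in\cc(Z^i)$.

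We claim that $\cc(Z^i)=K$. Otherwise, $X^i\to Z^i$ is a conic bundle, and the boundary has degree two on its generic fiber. This gives a Galois invariant set of one or two log canonical places over $S_{\overline K}$. The square of a rotation fixes them, contradicting~\eqref{eq:free}. Thus, $Z^i=\pp^1$ and the generic fiber of $X^i$ is a $K$-model.

By the choice of $i$, the next link is a link over a point. So it is a two-ray game
\[
X^i=Y_0\dashrightarrow Y_1\dashrightarrow\dots\dashrightarrow Y_m,
\]
made of small modifications. The canonical divisor is negative on the first ray of $Y_0$ and on the second ray of $Y_m$. Let $j$ be minimal such that $K_{Y_j}$ is non-positive on the second ray. It is then negative on the first. Hence, $-K_{Y_j}$ is either ample or defines a flopping contraction, so it is nef and big.

It follows that $Y_j$ is defined over an algebraically closed field $k\subset\cc$ of transcendence degree at most $M$. As $Y_j$ is rationally connected, all its divisor classes are defined over $k$. Both $X^i$ and $Z^i$ are projective spectra of section rings on $Y_j$. So $X^i\to Z^i$ is defined over $k$. After a M\"obius transformation of $t$, the branch points of the splitting field in Lemma~\ref{lem:trace} thus lie in $\pp^1(k)$. By that lemma, they include all the roots of $\beta^2+4$. Therefore, the coefficients of $\beta$ generate a field of transcendence degree at most $M+3+1$. This contradicts the choice of $\beta$.
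\end{proof}

\section{Examples and questions}

In this section, we record two examples and two open problems. The first example shows that, from dimension four on, the alteration complexity can be positive on a toric variety.

\begin{example}
Let $X\subset T=\pp(1^{n+1},n)$ be the hypersurface~\eqref{eq:double}. The pair $(T,X+\{z=0\})$ is log canonical near $X$ by Lemma~\ref{lem:double}, and its boundary is torus invariant away from $X$. So it is Calabi--Yau of index one and coregularity zero. By Lemma~\ref{lem:adjunction} and Theorem~\ref{thm:maximal}, none of its crepant Galois covers is log rational.
\end{example}

The second example shows that the Galois hypothesis in Proposition~\ref{prop:fibration} cannot be dropped.

\begin{example}
Let $X$ be an admissible threefold as in~\eqref{eq:dp1}. The functions $t$ and $u/z$ define an elliptic fibration with a section. Multiplication by two is a rational self-map $f$ of degree four with $f^*\omega=2\omega$. It is a crepant cover that does not come from the base. A horizontal branch divisor of $f$ has both ramified and unramified divisors above it, and only the former are contracted.
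\end{example}

In Proposition~\ref{prop:persistent}, the existence of a single unramified divisor above $D$ is all that persistence provides. For this reason, our method does not answer the following logarithmic analogue of the unirationality problem.

\begin{question}\label{q:unirational}
Is there a Calabi--Yau pair of index one and coregularity zero with no log rational crepant cover, Galois or not?
\end{question}

Finally, it would be interesting to combine Theorem~\ref{thm:rational} and Theorem~\ref{thm:maximal}.

\begin{question}
For $n\geq4$, is there a Calabi--Yau pair $(X,B)$ of index one, coregularity zero, and alteration complexity $n$ for which $X$ is a rational $n$-fold?
\end{question}

\end{document}
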